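\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{theo}[prop]{Theorem}
\newcommand{\MR}{M_{\mathbf R}}
\newcommand{\NR}{N_{\mathbf R}}
\newcommand{\Conv}{\operatorname{Conv}}

\title{A Short Proof of Borisov's Duality for Nef-Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short self-contained proof of Borisov's duality for
nef-partitions of reflexive polyhedra. It rests on one elementary formula,
which describes the weighted Minkowski sums of the parts by inequalities.
The formula is applied once in each of the two dual spaces.
\end{abstract}

\section{Introduction}

\noindent
The toric construction of mirrors for Calabi-Yau complete intersections
depends on a theorem of convex geometry due to Borisov \cite{bor}, which
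extends the polar duality of Batyrev \cite{bat}. It says that every
nef-partition of a reflexive polyhedron has a dual nef-partition, that this
operation is an involution, and that the Minkowski sum of the parts on
either side is polar to the convex hull of the parts on the other.

Borisov's proof starts from a description of the vertices of the dual parts,
and gives separate arguments for the two polarity relations and for each
property of the dual partition. Batyrev and Borisov \cite{bb} then related
the theorem to a duality of Cayley cones in a space of higher dimension.
That approach was developed by Batyrev and Nill \cite{bn} and, for rational
polyhedra, by Mavlyutov \cite{mav}. Another extension beyond the reflexive
case is due to Artebani, Comparin and Guilbot \cite{acg}.

The aim of this note is to derive the whole theorem from
Proposition \ref{key}. Once the duality is known, that proposition is
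equivalent to the duality of cones \cite[Theorem 4.6]{bb}, so its statement
is not new. Our observation is that it follows in a few lines from the
definition of a nef-partition, and can therefore be put first. One
application of it produces a nef-partition in the dual space, and a second
identifies this partition with Borisov's.

\section{Definitions and notation}

\noindent
We keep the notation of \cite{bor}. Thus $M$ and $N$ are dual lattices of
rank $d \geq 1$, and $\langle \cdot,\cdot \rangle$ is the pairing of the
real spaces $\MR$ and $\NR$. A {\em polyhedron} $P$ is the convex hull of a
nonempty finite set, and $P^0$ is its vertex set. It is a {\em lattice
polyhedron} if its vertices are lattice points. We take for granted only
the basic facts about polyhedra, such as their description by finitely many
linear inequalities. All definitions apply also with $M$ and $N$
interchanged.

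\begin{dfn}
{\rm The {\em polar} of a polyhedron $P \subset \MR$ is
\[ P^* = \{ y \in \NR \mid \langle x,y \rangle \geq -1
\mbox{ for all } x \in P \}. \]
We call $P$ {\em reflexive} if $0$ is interior to $P$ and both $P$ and $P^*$
are lattice polyhedra.}
\end{dfn}

\begin{rem}
{\rm If $P^*$ is bounded, then $0$ is interior to $P$. Otherwise some
$y \neq 0$ would be nonnegative on $P$, and $P^*$ would contain the ray
through $y$.}
\label{bounded}
\end{rem}

\begin{dfn}
{\rm If $0$ is interior to $P$, the cones over the proper faces of $P$ form
a fan $\Sigma[P]$ which covers $\MR$. A function is {\em
$\Sigma[P]$-piecewise linear} if it is linear on each of these cones. Its
{\em pieces} are the linear functions with which it agrees on the cones over
the facets. It is {\em integral} if it takes integer values on $M$.
Equivalently, its pieces belong to $N$, since the lattice points of a
$d$-dimensional cone generate $M$.}
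\end{dfn}

\begin{rem}
{\rm A convex $\Sigma[P]$-piecewise linear function $\varphi$ is the maximum
of its pieces, and hence is subadditive. Indeed, for a piece $\ell$ the
convex function $\varphi - \ell$ vanishes on an open set. A local minimum of
a convex function is global, so $\varphi \geq \ell$.}
\label{max}
\end{rem}

\begin{dfn}
{\rm Let $\Delta \subset \MR$ be reflexive and let $E = \Delta^0$. A
decomposition $E = E_1 \cup \cdots \cup E_r$ into disjoint sets is a {\em
nef-partition} if there are integral convex $\Sigma[\Delta]$-piecewise
linear functions $\varphi_1, \ldots, \varphi_r$ with
$\varphi_i = \delta_{ij}$ on $E_j$.}
\end{dfn}

\begin{dfn}
{\rm To a nef-partition we attach the sets
\begin{align*}
\Delta_i &= \Conv(\{0\} \cup E_i), \\
\nabla_i &= \{ y \in \NR \mid -\langle x,y \rangle \leq \varphi_i(x)
\mbox{ for all } x \in \MR \}, \\
\nabla &= \Conv(\nabla_1 \cup \cdots \cup \nabla_r),
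\end{align*}
and the convex functions
$\psi_i(y) = \max_{x \in \Delta_i} (-\langle x,y \rangle)$ on $\NR$.}
\label{parts}
\end{dfn}

\begin{rem}
{\rm The inequality defining $\nabla_j$ is linear in $x$ on each cone of
$\Sigma[\Delta]$, so it need only be tested for $x \in E$. For $x \in E_i$
it reads $-\langle x,y \rangle \leq \delta_{ij}$. Hence
\begin{equation}
\nabla_j = \{ y \in \NR \mid \psi_i(y) \leq \delta_{ij}
\mbox{ for all } i \}.
\label{nabla}
\end{equation}}
\end{rem}

\section{The duality}

\begin{prop}
For every nef-partition and all real $a_1, \ldots, a_r \geq 0$,
\[ a_1 \Delta_1 + \cdots + a_r \Delta_r =
\{ x \in \MR \mid \varphi_i(x) \leq a_i \mbox{ for all } i \}. \]
\label{key}
\end{prop}

{\em Proof.} The left side consists of the points $x = \sum_{e \in E} c_e e$
with $c_e \geq 0$ and $\sum_{e \in E_i} c_e \leq a_i$ for all $i$. For any
representation $x = \sum c_e e$ with $c_e \geq 0$, subadditivity gives
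\[ \varphi_i(x) \leq \sum_{e \in E} c_e \varphi_i(e) = \sum_{e \in E_i} c_e. \]
This proves one inclusion. Every $x \in \MR$ has such a representation
using only the vertices of one facet of $\Delta$, and then equality holds
for all $i$ at once. This proves the other. \hfill $\Box$

\medskip

Fix a nef-partition, and let $Q \subset \NR$ be the convex hull of the
negatives of all pieces of $\varphi_1, \ldots, \varphi_r$. It is a lattice
polyhedron by construction. By Remark \ref{max}, the negative of a piece of
$\varphi_j$ lies in $\nabla_j$. So the sets
\[ E_j' = Q^0 \cap \nabla_j, \quad j = 1, \ldots, r, \]
cover $Q^0$.

\begin{prop}
The polyhedron $Q$ is reflexive, with $Q^* = \Delta_1 + \cdots + \Delta_r$.
The sets $E_1', \ldots, E_r'$ form a nef-partition of $Q^0$ with functions
$\psi_1, \ldots, \psi_r$.
\label{dual}
\end{prop}

{\em Proof.} By Remark \ref{max} and Proposition \ref{key},
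\[ Q^* = \{ x \mid \varphi_i(x) \leq 1 \mbox{ for all } i \}
= \Delta_1 + \cdots + \Delta_r. \]
This is a lattice polyhedron, so $Q$ is reflexive by Remark \ref{bounded}.

A facet $\theta$ of $Q$ has an equation $-\langle v,y \rangle = 1$ with
$v \in Q^*$. Write $v = v_1 + \cdots + v_r$ with $v_i \in \Delta_i$. For
$y \in \theta$,
\[ 1 = \sum_i \bigl( -\langle v_i,y \rangle \bigr) \leq \sum_i \psi_i(y)
= \max_{x \in Q^*} \bigl( -\langle x,y \rangle \bigr) \leq 1. \]
The first inequality holds term by term. Therefore
$\psi_i = -\langle v_i, \cdot \rangle$ on the cone over $\theta$, and
$\sum_i \psi_i = 1$ on the boundary of $Q$. In particular the convex
functions $\psi_i$ are $\Sigma[Q]$-piecewise linear. They take integer
values on $N$ because the $\Delta_i$ are lattice polyhedra.

If $y \in E_j'$, then $\psi_i(y) \leq \delta_{ij}$ for all $i$ by
(\ref{nabla}). Both sides sum to $1$ over $i$, so
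$\psi_i(y) = \delta_{ij}$. This also shows that the $E_j'$ are disjoint.
\hfill $\Box$

\medskip

We can now use Proposition \ref{key} in the dual space. The result is the
theorem formed by statements 3.1--3.5 of \cite{bor}.

\begin{theo}[Borisov]
Let $(\Delta; E_1, \ldots, E_r)$ be a reflexive polyhedron with a
nef-partition.
\begin{enumerate}
\item[{\rm (a)}] The $\nabla_j$ are lattice polyhedra, $\nabla$ is
reflexive, and
\[ \nabla^* = \Delta_1 + \cdots + \Delta_r, \qquad
\Delta^* = \nabla_1 + \cdots + \nabla_r. \]
\item[{\rm (b)}] We have $E_j' = \nabla_j^0 \setminus \{0\}$ and
$\nabla_j = \Conv(\{0\} \cup E_j')$. The sets $E_j'$ form a nef-partition
of $\nabla^0$ with functions $\psi_j$.
\item[{\rm (c)}] We have
$\Delta_j = \{ x \in \MR \mid -\langle x,y \rangle \leq \psi_j(y)
\mbox{ for all } y \in \NR \}$, and
\[ (\Delta; E_1, \ldots, E_r) \mapsto (\nabla; E_1', \ldots, E_r') \]
is an involution.
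\end{enumerate}
\label{main}
\end{theo}

{\em Proof.} Apply Proposition \ref{key} to $(Q; E_1', \ldots, E_r')$. For
$a_i = \delta_{ij}$ it gives, in view of (\ref{nabla}),
\[ \Conv(\{0\} \cup E_j') =
\{ y \mid \psi_i(y) \leq \delta_{ij} \mbox{ for all } i \} = \nabla_j. \]
For $a_1 = \cdots = a_r = 1$ it then gives
\[ \nabla_1 + \cdots + \nabla_r =
\{ y \mid \psi_i(y) \leq 1 \mbox{ for all } i \} = \Delta^*. \]
The first equality shows that $\nabla_j$ is a lattice polyhedron and that
$\nabla = Q$. Since $E_j'$ consists of vertices of $Q \supset \nabla_j$, it
also shows that $\nabla_j^0 \setminus \{0\} = E_j'$. Together with
Proposition \ref{dual}, this proves (a) and (b).

The formula in (c) says that $\Delta_j$ is the intersection of its
supporting half-spaces. By this formula, the construction applied to
$(\nabla; E_1', \ldots, E_r')$ returns the polyhedra $\Delta_j$. Their
convex hull is $\Delta$, and $\Delta_j^0 \setminus \{0\} = E_j$.
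\hfill $\Box$

\begin{rem}
{\rm In \cite{bor} the dual parts are written as $\nabla_j^0$. The origin
has to be discarded when it is a vertex of $\nabla_j$. For example,
$\Delta = [-1,1]$, $E_1 = \{1\}$, $E_2 = \{-1\}$ give $\nabla_1 = [-1,0]$.}
\end{rem}

\begin{rem}
{\rm Three ingredients of the original proof are no longer needed.
\begin{itemize}
\item The description of the vertices of the polyhedron of a convex
piecewise linear function \cite[Proposition 2.11]{bor}. It is quoted there
and applied to each $\varphi_i$, to their sum, and to auxiliary combinations
$\sum \lambda_i \varphi_i$. Here nothing about the vertices of $\nabla_j$ is
used, not even their integrality.
\item The computation of $\nabla^*$ through the polar of
$\Delta_1 + \cdots + \Delta_r$ and biduality \cite[Proposition 3.2]{bor}.
Here both polarity relations are the case $a_1 = \cdots = a_r = 1$ of
Proposition \ref{key}.
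\item The separate arguments that $\nabla_i \cap \nabla_j = \{0\}$ and that
nonzero vertices of $\nabla_j$ remain vertices of $\nabla$
\cite[Proposition 3.4]{bor}. Here we partition the vertices of the large
polyhedron from the outset, and Proposition \ref{key} recovers the
$\nabla_j$ from them.
\end{itemize}
Nor does the proof use the Cayley cones and Gorenstein polytopes of
\cite{bb,bn,mav}.}
\end{rem}

\begin{rem}
{\rm Individual steps have precedents. The functions $\psi_i$ and the
splitting $v = v_1 + \cdots + v_r$ are Borisov's, and the inclusion
$\{ y \mid \psi_i(y) \leq a_i \mbox{ for all } i \} \subset
\sum a_i \nabla_i$ is implicit in his proof of \cite[Proposition 3.2]{bor},
where it comes from the description of vertices. Haase and Zharkov
\cite[\S 2.3]{hz}, taking the duality as known, cut the Minkowski sum along
cones over boundary cells, as we do in Proposition \ref{key}. A chain of
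inequalities like the one in Proposition \ref{dual} occurs in
\cite[Proposition 2.1]{acg}.}
\end{rem}

In toric terms, the two nef-partitions define families of Calabi-Yau
complete intersections in the Gorenstein toric Fano varieties with fans
$\Sigma[\Delta]$ and $\Sigma[\nabla]$. Their mirror symmetry is stated in
\cite{bor} as a conjecture, and is not considered here.

\end{document}
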